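\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Norm}{\mathrm{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Norm-Euclidean ideal classes]{Norm-Euclidean ideal classes in complex cubic and totally complex quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every ideal class of a complex cubic field $K$ has Euclidean minimum at least $\sqrt{|d_K|}/140$, which is three times Cassels' bound. Hence no ideal class is norm-Euclidean when $|d_K|>19600$. The previous bound was $170520$, and the intervening range had been settled only for the principal class, by computer. For totally complex quartic fields we lower the discriminant bound from $230202117$ to $6817321$. The proofs can be checked by hand.
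\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $K$ be a number field with ring of integers $\OO$ and discriminant $d_K$. For a non-zero fractional ideal $\fa$ and $\xi\in K$, put
\[
 M(\fa,\xi):=\inf_{\gamma\in\fa}\frac{|\Norm_{K/\Q}(\xi-\gamma)|}{\Norm\fa},
 \qquad M(\fa):=\sup_{\xi\in K}M(\fa,\xi).
\]
The number $M(\fa)$ depends only on the class of $\fa$. Following Lenstra \cite{Len}, we call this class \emph{norm-Euclidean} if $M(\fa,\xi)<1$ for all $\xi\in K$. Taking $\fa=\OO$ recovers the Euclidean minimum $M(K)$ and the notion of a norm-Euclidean field.

Davenport \cite{Dav1,Dav2} showed that only finitely many complex cubic or totally complex quartic fields are norm-Euclidean. In the cubic case Cassels \cite{Cas} obtained $M(K)\ge\sqrt{|d_K|}/420$. His method applies to any ideal class. As refined and, in the quartic case, corrected by van der Linden \cite{vdL} (see also \cite{Lem}), it shows that a field with a norm-Euclidean class satisfies
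\begin{equation}\label{eq:old}
 |d_K|\le170520\quad\text{(cubic)},\qquad d_K\le230202117\quad\text{(quartic)}.
\end{equation}
Bagger, Booker and Trudgian \cite{BBT} recently examined all $17283$ complex cubic fields of class number one in this range. They proved that exactly $58$ are norm-Euclidean, as Cavallar and Lemmermeyer \cite{CL} had conjectured. That computation leaves non-principal classes untouched; for examples of these, and for the pure cubic case, see Lezowski \cite{Lez}. We prove the following.

\begin{thm}\label{thm:main}
Let $\fa$ be a non-zero fractional ideal of a number field $K$.
\begin{enumerate}
\item If $K$ is complex cubic, then $M(\fa)\ge\sqrt{|d_K|}/140$. In particular, $K$ has no norm-Euclidean ideal class if $|d_K|>19600$.
\item If $K$ is totally complex quartic, then $M(\fa)\ge\sqrt{d_K}/2611$. In particular, $K$ has no norm-Euclidean ideal class if $d_K>6817321$.
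\end{enumerate}
\end{thm}

For $19600<|d_K|\le170520$, the first part replaces the certificates of \cite{BBT} by a single argument, strengthens their conclusion $M(K)\ge1$, and extends it to every ideal class. For instance, the extreme case $d_K=-152135$ of \cite{BBT} has a certificate proving $M(K)\ge1.038709$, whereas Theorem~\ref{thm:main} gives $M(K)>2.78$. The second part brings the quartic problem inside the tables of Cohen, Diaz y Diaz and Olivier \cite{CDO}, which reach $10^7$. We do not determine the norm-Euclidean classes below our bounds; see Remark~\ref{rem:left}.

\begin{rem}
Davenport and Cassels choose a rapidly changing sequence of vectors in the dual lattice, and a point $\xi$ whose pairing with each of them is far from an integer. Lemma~\ref{lem:dual} is one step of their construction. The new feature here is that a dual vector is needed only when the regions of small norm around several lattice points cluster together. The points of such a cluster then yield a much shorter dual vector than Minkowski's theorem would supply. This last step is in the spirit of the simplex lemma of Davenport and Schmidt.
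\end{rem}

We treat the two cases together for as long as possible. Put
\[
 (F,\sigma)=(\R,\tfrac12)\ \text{ in the cubic case},\qquad
 (F,\sigma)=(\C,1)\ \text{ in the quartic case}.
\]
The embeddings identify $K\otimes_\Q\R$ with $E=\C\times F$, and the absolute value of the norm becomes
\[
 N(w,z)=|w|^2|z|^{2\sigma}.
\]
We give $E$ its standard real inner product and volume. The next proposition allows us to look for $\xi$ in $E$ rather than in $K$. It goes back to Barnes and Swinnerton-Dyer \cite{BSD} and van der Linden \cite{vdL}; we include a proof for completeness.

\begin{prop}\label{prop:rational}
Let $K$ be complex cubic or totally complex quartic, let $m>0$, and suppose that $N\ge m$ on $\xi+\fa$ for some $\xi\in E$. Then $M(\fa)\ge m/\Norm\fa$.
\end{prop}

\begin{proof}
Take a unit $\eps=(\eps_1,\eps_2)$ with $|\eps_1|<1<|\eps_2|$. The hypothesis also holds for every $\eps^j\xi$. Let $m'<m$ and $\delta>0$. Since $E/\fa$ is compact, after replacing $\xi$ by some $\eps^j\xi$ we have $(\eps^n-1)\xi=\alpha+\eta$ with $n\ge1$, $\alpha\in\fa$ and $|\eta|\le\delta$. Put $\xi'=\alpha/(\eps^n-1)\in K$. Then $\eps^n\xi'\equiv\xi'\pmod\fa$, and for $0\le l<n$,
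\[
 |\eps^l(\xi-\xi')|=\Bigl|\frac{\eps^l\eta}{\eps^n-1}\Bigr|
 \le\delta\max\Bigl\{\frac1{1-|\eps_1|},\frac1{|\eps_2|-1}\Bigr\}.
\]
Suppose that $\gamma\in\xi'+\fa$ has $N(\gamma)<m'$. As $\gamma\in K$, some $\eps^j\gamma$ lies in the compact set $|w|\le\sqrt m$, $|z|\le|\eps_2|$. Choose $0\le l<n$ with $l\equiv j\pmod n$. The point $\eps^j\gamma+\eps^l(\xi-\xi')$ belongs to $\eps^l\xi+\fa$. By uniform continuity it has $N<m$, provided $\delta$ is small enough in terms of $\eps$, $m$ and $m'$. This is a contradiction, so $M(\fa,\xi')\ge m'/\Norm\fa$. Now let $m'\to m$.
\end{proof}

Section~\ref{sec:induction} reduces the construction of $\xi$ to a question about finite coverings, and Section~\ref{sec:dual} shows that a short dual vector answers it. We find such vectors in Section~\ref{sec:cubic} for the cubic case and in Section~\ref{sec:quartic} for the quartic case. Section~\ref{sec:end} completes the proof of Theorem~\ref{thm:main}.

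\section{A common induction}\label{sec:induction}

The \emph{size} of a point $p=(w_p,z_p)\in E$ with $w_p\ne0$ is $x_p=|w_p|^{-1/\sigma}$. For $y\in F$ we then have
\begin{equation}\label{eq:hole}
 N\bigl(p-(0,y)\bigr)\ge1\iff|y-z_p|\ge x_p.
\end{equation}
Let $\Lambda\subset E$ be a lattice and let $q\ge4$ be real. A \emph{$q$-cover} is a finite set of points $p$, lying in one coset of $\Lambda$ and having sizes in $[1,q]$, such that the open balls
\[
 B_p=\{y\in F:|y-z_p|<x_p+2\}
\]
cover the closed ball $|y|\le2q-2$. We call $\Lambda$ \emph{blocked} if it has a $q$-cover for every $q\ge4$. We call it \emph{generic} if every non-zero vector $(\omega,\zeta)$ of the dual lattice $\Lambda^*$ has $\zeta\ne0$.

\begin{prop}\label{prop:induction}
Let $V>6\pi$ in the cubic case and $V>9\pi^2$ in the quartic case. Suppose that no generic lattice of covolume $V$ is blocked. Then every generic lattice of covolume $V$ has a coset on which $N\ge1$.
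\end{prop}

\begin{proof}
Let $\Lambda$ be such a lattice, and let $0<s\le t$. Say that $\xi\in E$ is \emph{$(s,t)$-free} if $N(p)\ge1$ for all $p\in\Lambda-\xi$ with $s\le x_p<t$. Say that $(s,t)$ is \emph{regular} if for every $\xi\in E$ there is a $y\in F$ with $|y|\le2t$ such that $\xi+(0,y)$ is $(s,t)$-free. Trivially $(s,s)$ is regular.

We claim that if $(s,t)$ is regular, then so is $(s,qt)$ for some $q\ge4$. The map $(w,z)\mapsto(t^\sigma w,z/t)$ preserves $N$, volume and genericity, and divides sizes by $t$. We may therefore assume that $t=1$. Choose $q\ge4$ for which there is no $q$-cover, and let $\xi\in E$. Among the points $p\in\Lambda-\xi$ with sizes in $[1,q]$, only finitely many have $B_p$ meeting the ball $|y|\le2q-2$. So this ball contains a $y$ with $|y-z_p|\ge x_p+2$ for all such $p$. By regularity, $\xi+(0,y')$ is $(s,1)$-free for some $y'$ with $|y'-y|\le2$. Then $|y'|\le2q$, and $\xi+(0,y')$ is $(s,q)$-free by \eqref{eq:hole}. This proves the claim.

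For each $s>0$ there is thus a regular pair $(s,t)$ with $t\ge1/s$. The set $|w|\le t^{-\sigma}$, $|z|\le3t$ has volume $6\pi$ or $9\pi^2$, which is less than $V$, so it misses some coset $\Lambda-\xi$. Choose an $(s,t)$-free point $\xi_s=\xi+(0,y)$ with $|y|\le2t$. If $(w,z)\in\Lambda-\xi_s$ satisfies $|w|\le s^{-\sigma}$ and $|z|\le1/s$, then $|w|>t^{-\sigma}$ by the choice of $\xi$. Its size therefore lies in $[s,t)$, and $N(w,z)\ge1$. Any limit point of the $\xi_s$ in $E/\Lambda$, as $s\to0$, gives the required coset.
\end{proof}

\section{Short dual vectors}\label{sec:dual}

For $k=(\omega,\zeta)\in\Lambda^*$ write $X=|\omega|$ and $Y=|\zeta|$. We say that $k$ is \emph{short} if $k\neq0$,
\begin{equation}\label{eq:short}
 X+3Y\le\tfrac12,\qquad\text{and}\qquad
 \begin{cases}
 X+10Y\le\frac{26}{35}&\text{in the cubic case},\\[2pt]
 4X+61Y\le5&\text{in the quartic case}.
 \end{cases}
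\end{equation}

\begin{lem}\label{lem:dual}
A generic lattice with a short dual vector is not blocked.
\end{lem}

\begin{proof}
Let $k$ be short. Then $Y>0$, and we put $q=1+1/(4Y)$. We first show that
\begin{equation}\label{eq:return}
 X\le(\tfrac14-3Y)q^\sigma.
\end{equation}
In the cubic case, write $u=\sqrt q$ and $\delta=u-\frac52$. Then
\begin{align*}
 140(u^2-1)\Bigl((\tfrac14-3Y)u-\tfrac{26}{35}+10Y\Bigr)
 &=35u^3-104u^2-140u+454\\
 &=(35u+71)\delta^2-\tfrac{15}4\delta+\tfrac78,
\end{align*}
which is positive because $(\frac{15}4)^2<4\cdot71\cdot\frac78$. In the quartic case, the inequality $\frac1{16Y}+\frac{49}4Y\ge\frac74$ gives
\[
 (\tfrac14-3Y)q=\tfrac1{16Y}-\tfrac12-3Y\ge\tfrac54-\tfrac{61}4Y.
\]
In both cases \eqref{eq:return} now follows from \eqref{eq:short}. In particular $Y\le\frac1{12}$, so $q\ge4$.

The function $f(x)=Xx^{-\sigma}+(x+2)Y$ is convex. We have $f(1)\le\frac12$ by \eqref{eq:short} and $f(q)\le\frac12$ by \eqref{eq:return}, so $f\le\frac12$ on $[1,q]$. Suppose that there is a $q$-cover. The value of $\langle k,p\rangle$ modulo $1$ is the same for all of its points. On the ball $|y|\le2q-2=1/(2Y)$, the function $\langle k,(0,y)\rangle$ takes every value in $[-\frac12,\frac12]$. Hence this ball contains a $y$ with $\langle k,p-(0,y)\rangle\in\frac12+\Z$ for all $p$ in the cover. But $y\in B_p$ for some $p$, and then $|\langle k,p-(0,y)\rangle|<f(x_p)\le\frac12$, a contradiction.
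\end{proof}

For $\mu>0$, define a Euclidean norm on $E$ by $\|(w,z)\|_\mu^2=\mu^2|w|^2+|z|^2$.

\begin{lem}\label{lem:hermite}
Let $\Lambda$ have covolume $V$. Let $\Gamma\subset\Lambda$ be a subgroup of rank $\dim_\R E-2$ whose covolume in its span, measured with $\|\cdot\|_\mu$, is $\Delta$. Then some non-zero $k\in\Lambda^*$ satisfies
\[
 X^2+\mu^2Y^2\le\frac{2\Delta}{\sqrt3\,V}.
\]
\end{lem}

\begin{proof}
Apply the map $(w,z)\mapsto(\mu w,z)$. The image of $\Lambda$ has covolume $\mu^2V$, and its dual vectors are $(\omega/\mu,\zeta)$. Its orthogonal projection along the image of $\Gamma$ is a plane lattice of covolume at least $\mu^2V/\Delta$. The dual vectors orthogonal to the image of $\Gamma$ therefore form a plane lattice of covolume at most $\Delta/(\mu^2V)$. Hermite's constant in dimension two is $2/\sqrt3$, and the lemma follows.
\end{proof}

\section{The cubic case}\label{sec:cubic}

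\begin{prop}\label{prop:cubic}
No generic lattice of covolume $70$ in $\C\times\R$ is blocked.
\end{prop}

Throughout this section, suppose that $\Lambda$ is a counterexample. By Lemma~\ref{lem:dual} it has no short dual vector. We shall find a lattice vector $v$ along which the covers are forced to line up. As $q$ grows, this makes the complex coordinate of $v$ so small that Lemma~\ref{lem:hermite} gives a contradiction.

\subsection{Chains}
Take a minimal $q$-cover and number its points $p_i=(w_i,z_i)$ so that $z_1<\dots<z_n$. Their sizes are $x_i=|w_i|^{-2}\in[1,q]$. Consecutive intervals overlap, and the total length of the intervals exceeds $4q-4$. Thus
\begin{equation}\label{eq:chain}
 z_{i+1}-z_i<x_i+x_{i+1}+4,\qquad\sum_{i=1}^n(x_i+2)>2q-2.
\end{equation}
We call such a cover a \emph{$q$-chain}, and the vectors $p_{i+1}-p_i\in\Lambda\setminus\{0\}$ its \emph{links}. Since $q\ge4$, we have $n\ge2$. Put
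\[
 Z(r,h)=\{(w,z):|w|\le r,\ |z|\le h\},\qquad Z_q=Z(2/\sqrt q,\,2q+4).
\]
A link joining points of sizes $x$ and $x'$ lies in
\begin{equation}\label{eq:link}
 Z(x^{-1/2}+x'^{-1/2},\ x+x'+4).
\end{equation}
As $x^{-1/2}$ is convex, every link of a $q$-chain lies in the convex hull of $Z_1\cup Z_q$.

\begin{lem}\label{lem:line}
Suppose that all links of a $q$-chain are integer multiples of $v=(w,z)$. Put $r=|w|$ and $a=\max\{1,q-6\}$. Then at least one of the following holds:
\begin{enumerate}
\item $r\le\frac23$;
\item $r\le a^{-1/2}+(2q-6-a)^{-1/2}$;
\item $r\le1$ and, if $q\ge10$, also $r^2\le\frac12+\frac1{2(q-9)}-\frac1q$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $r>\frac23$. The $w_i$ lie in the unit disc, so either $n=2$, or $n=3$ with both links equal to $v$ or both equal to $-v$.

If $n=2$, then $r\le x_1^{-1/2}+x_2^{-1/2}$, and $x_1+x_2>2q-6$ by \eqref{eq:chain}. Monotonicity and convexity give (2).

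If $n=3$, then $r\le1$, and the parallelogram law gives $2r^2=1/x_1+1/x_3-2/x_2$. Also $x_1+x_3>q-8$ by \eqref{eq:chain}. For $q\ge10$ this implies $1/x_1+1/x_3\le1+1/(q-9)$, which proves (3).
\end{proof}

\subsection{Pairs of vectors}
For $v=(w,z)$ and $v'=(w',z')$, the two components of the cross product $v\times v'$ have absolute values
\[
 P=|z'w-zw'|,\qquad Q=|\operatorname{Im}(\overline ww')|.
\]
If $v,v'\in\Lambda$, then $(v\times v')/70\in\Lambda^*$. There is no short dual vector, so two vectors of $\Lambda$ must be parallel whenever
\begin{equation}\label{eq:parallel}
 P+3Q\le35\qquad\text{and}\qquad P+10Q\le52.
\end{equation}
Both left-hand sides are convex in each of $v$ and $v'$ separately.

\begin{lem}\label{lem:pair}
\begin{enumerate}
\item If $\|v\|_8^2\le231.25$ and $\|v'\|_8^2\le292$, then \eqref{eq:parallel} holds.
\item If $v\in Z(r,h)$ and $v'\in Z(r',h')$, then $Q\le rr'$ and
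\begin{equation}\label{eq:phi}
 P+3Q\le(rh'+r'h)\sqrt{1+\frac{9rr'}{hh'}}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cross product of $(8w,z)$ and $(8w',z')$ has squared length $64(P^2+64Q^2)$. Hence $P^2+64Q^2\le231.25\cdot292/64<1055.1$. By the Cauchy--Schwarz inequality,
\[
 (P+3Q)^2<\tfrac{73}{64}\cdot1055.1<35^2,\qquad
 (P+10Q)^2<\tfrac{164}{64}\cdot1055.1<52^2.
\]

(2) The bound for $Q$ is clear. For \eqref{eq:phi} we may assume, by convexity, that $|w|=r$, $|z|=h$, $|w'|=r'$ and $|z'|=h'$. Put $A=rh'$ and $B=r'h$. For some angle $\phi$,
\[
 P^2+\frac{hh'}{rr'}Q^2=A^2+B^2+AB(2\cos\phi+\sin^2\phi)\le(A+B)^2.
\]
Now apply the Cauchy--Schwarz inequality again.
\end{proof}

\subsection{Choosing the first vector}

\begin{lem}\label{lem:first}
There is a primitive $v\in\Lambda$ with $\|v\|_8^2\le231.25$.
\end{lem}

\begin{proof}
It is enough to find a non-zero vector with this bound. Take a $4.6$-chain, and suppose first that some link joins points whose sizes satisfy $x+x'\ge3.2$. By \eqref{eq:link}, its squared norm is at most
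\[
 64(x^{-1/2}+x'^{-1/2})^2+(x+x'+4)^2.
\]
This function is convex. Up to symmetry, the polygon $1\le x,x'\le4.6$, $x+x'\ge3.2$ has vertices $(1,2.2)$, $(1,4.6)$ and $(4.6,4.6)$. The values there are less than $231.23$, $229.76$ and $229.90$ respectively, so this link will do.

Otherwise $n\ge3$ by \eqref{eq:chain}. The numbers $S=x_1+x_2-2$ and $S'=x_2+x_3-2$ lie in $[0,1.2]$, and $x^{-1/2}\le1-0.27(x-1)$ on $[1,2.2]$. For the first two links we obtain
\[
 P\le(2-0.27S)(6+S')+(2-0.27S')(6+S)\le24+0.38(S+S')<25.
\]
Moreover $Q$ is twice the area of the triangle $w_1w_2w_3$, which lies in the unit disc, so $Q\le3\sqrt3/2<2.6$. Thus \eqref{eq:parallel} holds and the two links are parallel. They point the same way and $|w_3-w_1|\le2$, so one of them lies in $Z(1,7.2)$. Its squared norm is at most $64+7.2^2<231.25$.
\end{proof}

\subsection{Straightening the chains}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
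Fix $v=(w,z)$ as in Lemma~\ref{lem:first}, and put $r=|w|$, $h=|z|$. Let $\mathcal C$ be the set of $v'\in\C\times\R$ satisfying \eqref{eq:parallel}. This set is convex, and its points in $\Lambda$ are integer multiples of $v$.

The maxima of $\|\cdot\|_8^2$ on $Z_1$, $Z_4$ and $Z_{5.8}$ are $292$, $208$ and $287.49\ldots$ respectively. By Lemma~\ref{lem:pair}(1), all three cylinders lie in $\mathcal C$. In particular $Z_1\subset\mathcal C$, so convexity gives the implication
\begin{equation}\label{eq:straight}
 Z_q\subset\mathcal C\ \Longrightarrow\ \text{every link of a $q$-chain is an integer multiple of $v$}.
\end{equation}
With $q=4$, we see that a non-zero multiple of $v$ lies in the convex hull of $Z(2,6)\cup Z(1,12)$. Hence
\begin{equation}\label{eq:h}
 h\le12,\qquad h\le18-6r.
\end{equation}
With $q=5.8$, Lemma~\ref{lem:line} gives $r\le1+4.6^{-1/2}<1.47$.

We now improve the bound for $r$ four times, following the rows of Table~\ref{tab:steps}. In each row, \eqref{eq:h} and the current bound for $r$ place $v$ in the convex hull of the listed cylinders. The fourth column bounds the right-hand side of \eqref{eq:phi} when each of these cylinders is paired with $Z_q$. By convexity, $P+3Q<35$ for all $v'\in Z_q$. Also $Q\le1.47\cdot2/\sqrt{7.2}<2$, so $P+10Q<52$. Thus $Z_q\subset\mathcal C$, and \eqref{eq:straight} and Lemma~\ref{lem:line} give the bound in the last column.

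\begin{table}[ht]
\caption{Successive bounds for $r$}\label{tab:steps}
\centering
\begin{tabular}{clccc}
\toprule
current bound & cylinders & $q$ & bounds from \eqref{eq:phi} & new bound\\
\midrule
$1.47$ & $Z(1,12)$, $Z(1.47,9.18)$ & $7.2$ & $27.8$, $34.9$ & $1.29$\\
$1.29$ & $Z(1,12)$, $Z(1.29,10.26)$ & $8.4$ & $29.5$, $34.6$ & $1$\\
$1$ & $Z(1,12)$ & $11$ & $33.6$ & $0.82$\\
$0.82$ & $Z(0.82,12)$ & $15$ & $34.3$ & $0.72$\\
\bottomrule
\end{tabular}
\end{table}

It follows that $\|v\|_9^2\le81\cdot0.72^2+12^2<186$. Lemma~\ref{lem:hermite}, with $\Gamma=\Z v$ and $\mu=9$, gives a non-zero dual vector with
\[
 X^2+81Y^2<\frac{\sqrt{62}}{35}<\frac9{40}.
\]
By the Cauchy--Schwarz inequality,
\[
 (X+3Y)^2<\tfrac{10}9\cdot\tfrac9{40}=\tfrac14,\qquad
 (X+10Y)^2<\tfrac{181}{81}\cdot\tfrac9{40}<\bigl(\tfrac{26}{35}\bigr)^2.
\]
This vector is short, which is the desired contradiction.
\end{proof}

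\section{The quartic case}\label{sec:quartic}

Here the balls $B_p$ are discs, and three overlapping discs take the place of a chain.

\begin{lem}\label{lem:three}
Every $4$-cover in $\C\times\C$ contains three points whose discs have a common point and whose centres are not collinear.
\end{lem}

\begin{proof}
Let $D$ be the disc $|y|\le6$, and put $g_p(y)=|y-z_p|^2-(x_p+2)^2$. At every point of $D$ the least of the $g_p$ is negative. Choose $p$ minimising $g_p(0)$, and let
\[
 C=\{y\in D:g_p(y)\le g_{p'}(y)\text{ for all $p'$ in the cover}\}.
\]
Each $g_p-g_{p'}$ is affine, with gradient $2(z_{p'}-z_p)$. So $C$ is compact and convex, and $0\in C\subset B_p$.

Write $0=\sum_j\theta_jy_j$ as a convex combination of extreme points of $C$. If all $|y_j|$ were equal to $6$, then $\sum_j\theta_j|y_j-z_p|^2=36+|z_p|^2$. This is impossible, because $|y_j-z_p|<x_p+2\le6$. Hence $C$ has an extreme point $y$ in the interior of $D$. At $y$, two of the functions $g_p-g_{p'}$ with linearly independent gradients must vanish. These two points $p'$, together with $p$, have the required properties.
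\end{proof}

\begin{prop}\label{prop:quartic}
No generic lattice of covolume $2611/4$ in $\C\times\C$ is blocked.
\end{prop}

\begin{proof}
Suppose otherwise. Take three points as in Lemma~\ref{lem:three}, let $y$ lie in all three discs, and put $\mu=\sqrt{34}$. Each of the three points satisfies
\[
 \|p-(0,y)\|_\mu^2<\frac{34}{x_p^2}+(x_p+2)^2\le43,
\]
since the middle expression is convex and is at most $43$ at $x_p=1$ and $x_p=4$. A triangle in a ball of radius $\sqrt{43}$ has area at most $43\cdot3\sqrt3/4$. The differences of the three points therefore generate a group $\Gamma$ of rank two with $\Delta\le43\cdot3\sqrt3/2$. Lemma~\ref{lem:hermite} gives a non-zero dual vector with
\[
 X^2+34Y^2\le\frac{516}{2611}<\frac{17}{86}.
\]
By the Cauchy--Schwarz inequality,
\[
 (X+3Y)^2<\tfrac{43}{34}\cdot\tfrac{17}{86}=\tfrac14,\qquad
 (4X+61Y)^2<\tfrac{4265}{34}\cdot\tfrac{17}{86}<25.
\]
This vector is short, contradicting Lemma~\ref{lem:dual}.
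\end{proof}

\section{The Euclidean minima}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice $\fa\subset E$ has covolume $W=\Norm\fa\sqrt{|d_K|}/2$ in the cubic case and $W=\Norm\fa\sqrt{d_K}/4$ in the quartic case. Its dual vectors are $(2\overline{\beta_1},\beta_2)$ or $(2\overline{\beta_1},2\overline{\beta_2})$ respectively, where $\beta=(\beta_1,\beta_2)\in K$ runs over the dual of $\fa$ for the trace form. Field embeddings are injective, so $\fa$ is generic.

Put $V=70$ or $V=2611/4$ respectively, and dilate $\fa$ to have covolume $V$. By Propositions~\ref{prop:induction}, \ref{prop:cubic} and~\ref{prop:quartic}, the dilated lattice has a coset on which $N\ge1$. Since $N$ is homogeneous of degree $\dim_\R E$, the lattice $\fa$ has a coset on which $N\ge W/V$. Proposition~\ref{prop:rational} gives $M(\fa)\ge W/(V\,\Norm\fa)$, which is the stated lower bound in each case. Finally, a norm-Euclidean class has $M(\fa)\le1$, and $140^2=19600$ and $2611^2=6817321$.
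\end{proof}

\begin{rem}\label{rem:left}
We do not claim that either constant is optimal. The cubic field of discriminant $-876$ is norm-Euclidean \cite{CL,BBT}, so the best constant in Theorem~\ref{thm:main}(1) lies between $\sqrt{876}=29.59\ldots$ and $140$. For $|d_K|\le19600$, the completeness of the list of $58$ fields still rests on the computation in \cite{BBT}. It remains to determine the non-principal norm-Euclidean classes in that range, and the norm-Euclidean classes of totally complex quartic fields with $d_K\le6817321$.
\end{rem}

\end{document}
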